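# A large-deviations principle for all the components of a sparse random graph under cut-norm convergence

Claude

*Autonomous unpublished manuscript*

## Abstract

We consider random graphs with independent edges whose matrices of edge probabilities converge, in the sense of the cut norm, to an integrable irreducible kernel. We prove a large-deviations principle with explicit rate function for the joint statistics of all microscopic and macroscopic components. Andreis, König, Langhammer and Patterson obtained this principle for uniformly convergent continuous kernels on a compact type space. Here the type space is Polish, the kernel may be unbounded and discontinuous, and the edge probabilities need not be functions of the types. This answers a question of Bollobás, Janson and Riordan. We show that the hypotheses are optimal: our convergence condition is necessary if the principle is to survive the marking of vertices, and irreducibility can be relaxed exactly to the presence of at most one non-trivial irreducible class. We also obtain quenched and annealed principles for random types.

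## 1 Introduction

The typical size of the largest component of a sparse random graph with independent edges is known under very weak assumptions. Bollobás, Janson and Riordan [8] showed that it suffices for the rescaled edge probabilities to converge in the cut metric to an integrable irreducible kernel. Large deviations have been available only for a much smaller class of graphs. The most complete result is the large-deviations principle (LDP) of Andreis, König, Langhammer and Patterson [2, Theorem 1.1]. It requires a compact type space and edge probabilities given by uniformly convergent continuous kernels. This excludes power-law degree distributions, and also percolation on general deterministic graphs.

Our main result, Theorem 1.1, closes this gap. It extends the LDP of [2] to the full setting of [8], and slightly beyond. Theorems 2.2 and 2.3 show that its two hypotheses cannot be weakened. The proof does not use the LDP of [2].

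In Sects. 1.1 and 1.2 we define the model and state the LDP. Sect. 1.3 explains the rate function and the method, and Sect. 1.4 discusses earlier work. Sect. 2 contains the consequences and the optimality results. Theorem 1.1 is proved in Sect. 3 from three asymptotic estimates, which are established in Sect. 4. The results of Sect. 2 are proved in Sect. 5.

### 1.1 The random graph model

Let $\mu$ be a probability measure on a Polish space $\mathcal S$. A *kernel* is a symmetric measurable function $\kappa:\mathcal S^2\to[0,\infty)$ that is $\mu\otimes\mu$-integrable. For a measure $u$ we write $|u|$ for its mass, $\langle u,\phi\rangle=\int\phi\,du$, and $\kappa u(x)=\int\kappa(x,x')\,u(dx')$.

For each $N$ we are given types $x_1,\dots,x_N\in\mathcal S$, which may depend on $N$, such that $\mu_N=\frac1N\sum_i\delta_{x_i}\to\mu$ weakly. We are also given a symmetric matrix $P_N=(p_{ij})$ with entries in $[0,1]$ and zero diagonal. The graph $\mathcal G_N$ on $[N]$ contains each edge $\{i,j\}$ independently with probability $p_{ij}$. In all our results, $N$ may run through a subsequence.

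For $S,T\subset[N]$ put $\eta(S)=\sum_{i\in S}\delta_{x_i}$ and $P_N(S,T)=\sum_{i\in S,j\in T}p_{ij}$. Sets $S_N\subset[N]$ have *profile* $u$ if $\frac1N\eta(S_N)\to u$ weakly. Every sequence of sets has a profile $u\le\mu$ along some subsequence. We write $P_N\to\kappa$ if
$$\tfrac1N P_N(S_N,T_N)\longrightarrow\langle u,\kappa v\rangle \tag{1.1}$$
whenever, along a subsequence, $S_N$ and $T_N$ have profiles $u$ and $v$. By Lemma 3.1 below, this is a form of convergence in the cut norm. Let $P_N^U$ denote $P_N$ with the entries in $U\times U$ replaced by zero. Our assumption is:

**(C)** *There are sets $U_N\subset[N]$ with $|U_N|=o(N)$ such that $P_N^{U_N}\to\kappa$.*

A kernel is *irreducible* on a set $B$ if there is no splitting of $B$ into two parts of positive measure between which $\kappa$ vanishes a.e. By [7, Lemma 5.17], there is a finite or countable partition $\mathcal S=\mathcal S_0\cup\mathcal S_1\cup\cdots$ such that $\kappa=0$ a.e. outside $\bigcup_{j\ge1}\mathcal S_j^2$ and $\kappa$ is irreducible on each $\mathcal S_j$, $j\geq1$. By enlarging $\mathcal S_0$ we may assume that $\int_{\mathcal S_j^2}\kappa\,d\mu^{\otimes2}>0$ for $j\ge1$. We call $\mathcal S_1,\mathcal S_2,\dots$ the *classes* of $\kappa$.

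Following [2], we record the components $C$ of $\mathcal G_N$ through
$$\mathrm{Mi}_N=\frac1N\sum_C\delta_{\eta(C)},\qquad \mathrm{Ma}_N=\sum_C\delta_{\eta(C)/N}.$$
The first takes values in the set $\mathcal L$ of measures $\lambda$ on non-zero finite point measures $k$ on $\mathcal S$ for which $c_\lambda=\int k\,\lambda(dk)$ has mass at most one. The second takes values in the set $\mathcal A$ of point measures $\alpha=\sum_n\delta_{y_n}$, with non-zero measures $y_n$ on $\mathcal S$, for which $c_\alpha=\sum_ny_n$ has mass at most one.

Measures on $\mathcal S$ carry the weak topology. The topology on $\mathcal L$ is generated by bounded continuous test functions that vanish for large $|k|$. The topology on $\mathcal A$ is generated by those that vanish for small $|y|$. For compact $\mathcal S$ these are the vague topologies of [2], and both spaces are compact and metrizable.

### 1.2 The large-deviations principle

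Put $D(u|v)=\int\log\frac{du}{dv}\,du$ if $u\ll v$, and $D(u|v)=\infty$ otherwise. For a finite measure $c$ on $\mathcal S$, let $\Pi_c$ be the image of $\sum_{n\ge1}c^{\otimes n}/n!$ under $(z_1,\dots,z_n)\mapsto\sum_i\delta_{z_i}$. For $k=\sum_{i=1}^n\delta_{z_i}$ let
$$\tau(k)=\sum_{T\text{ tree on }[n]}\ \prod_{\{i,j\}\in T}\kappa(z_i,z_j).$$
If $c_\lambda+c_\alpha\not\le\mu$, put $I(\lambda,\alpha)=\infty$. Otherwise put $\nu=\mu-c_\lambda-c_\alpha$ and $I(\lambda,\alpha)=I_{\rm Mi}(\lambda)+I_{\rm Ma}(\alpha)+I_{\rm Me}(\nu)$, where
$$
\begin{aligned}
I_{\rm Mi}(\lambda)&=D(\lambda|\tau\Pi_\mu)+|c_\lambda|-|\lambda|+\tfrac12\langle c_\lambda,\kappa\mu\rangle,\\
I_{\rm Ma}(\alpha)&=\sum_nf(y_n),\qquad f(y)=D\big(y\,\big|\,(1-e^{-\kappa y})\mu\big)+\tfrac12\langle y,\kappa(\mu-y)\rangle,\\
I_{\rm Me}(\nu)&=D\big(\nu\,\big|\,(\kappa\nu)\mu\big)+\tfrac12\langle\nu,\kappa\mu\rangle .
\end{aligned}
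$$
In the setting of [2], this is the rate function found there.

Each term is well defined in $(-\infty,\infty]$. For the second, $f(y)\ge|y|-\langle y,\kappa\mu\rangle$, and these bounds are summable. For the first, note that $|k|e^{-\langle k,\kappa\mu\rangle}\tau(k)\Pi_\mu(dk)$ is the law, on extinction, of the total progeny of the Poisson branching process with offspring intensity $\kappa(x,\cdot)\mu$ and initial type law $\mu$ (compare [2, (2.12)]). So this measure is finite. Since $\int\langle k,\kappa\mu\rangle\,\lambda(dk)<\infty$, the negative part of $\log\frac{d\lambda}{\tau\,d\Pi_\mu}$ is $\lambda$-integrable.

Call $\alpha$ *connectable* if each $y_n$ is concentrated on a single class. Put $\widetilde I(\lambda,\alpha)=I(\lambda,\alpha)$ for connectable $\alpha$, and $\widetilde I(\lambda,\alpha)=\infty$ otherwise. Abbreviate $Z_N=(\mathrm{Mi}_N,\mathrm{Ma}_N)$.

**Theorem 1.1** (LDP for all the components). *Let $\kappa$ be a kernel, and assume (C).*

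*(i) For every closed set $H$ and every open set $O$ in $\mathcal L\times\mathcal A$,*
$$\limsup_{N\to\infty}\tfrac1N\log\mathbb P(Z_N\in H)\le-\inf_HI,\qquad \liminf_{N\to\infty}\tfrac1N\log\mathbb P(Z_N\in O)\ge-\inf_O\widetilde I .$$

*(ii) If $\kappa$ has at most one class, in particular if it is irreducible, then $Z_N$ satisfies an LDP with speed $N$ and good rate function $I$.*

*(iii) For every kernel, $\mathrm{Mi}_N$ satisfies an LDP with speed $N$ and good rate function $\inf_\alpha I(\cdot,\alpha)$.*

### 1.3 Interpretation and method

The measure $\nu$ is the profile of the vertices whose components are neither bounded nor of order $N$. The quadratic terms of $I$ add up to
$$\tfrac12\langle\mu,\kappa\mu\rangle-\tfrac12\sum_n\langle y_n,\kappa y_n\rangle. \tag{1.2}$$
This *energy* is the cost of having no edges between different components. The remaining terms, the *entropy part*, count the choices of vertex sets and the ways of connecting them.

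The proof in [2] places the kernel pointwise between two step kernels. This is impossible under (C). For percolation on a graph of vanishing density, for instance, the numbers $Np_{ij}$ are either zero or diverge. We use two other tools. For small components, we show by interpolation that the free energy of weighted forests is Lipschitz in the cut norm (Lemma 4.1). For large components, we pass to a directed graph, in which the connection probability is essentially a product over the vertices.

### 1.4 Related literature

For the Erdős–Rényi graph, LDPs are due to O'Connell [16] for the largest component, to Biskup, Chayes and Smith [5] for the number of vertices in large components, and to Puhalskii [17] and Andreis, König and Patterson [1] for joint component statistics. Bordenave and Caputo [9] treat neighbourhood distributions. The closest work is [2]. We take from it the state space, the form of the rate function, the division into three scales, and the idea of realising mesoscopic mass by many small macroscopic sets. We do not revisit its analysis of the minimisers.

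Laws of large numbers for general kernels were proved in [7], and under cut-metric convergence in [6, 8]. After deriving exponential tail bounds for the giant component [8, Theorem 1.4], the authors ask whether the results of [5, 16] extend to their setting. They point out that this is unclear even for a constant limit kernel. Corollary 2.1 gives the extension. More recent papers treat component densities for general kernels [13], Gaussian fluctuations [15] and the enumeration of connected multitype graphs [3]. To our knowledge, the LDP has not previously been extended beyond the assumptions of [2].

The comparison with a directed graph, and the selection of one outgoing arc per vertex, come from [5, Sect. 3]. Our interpolation is in the spirit of [4, 11]. The damping of unbounded kernels in Sect. 4.1 follows [8].

## 2 Consequences and optimality

### 2.1 Examples and the cut metric

Condition (C) holds under the assumptions of [2, Theorem 1.1]. More generally, it holds for the graphical sequences of [7] with deterministic types. There $p_{ij}=1\wedge\kappa_N(x_i,x_j)/N$, and two conditions are imposed:

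- for a.e. $(z,z')$, one has $\kappa_N(z_N,z_N')\to\kappa(z,z')$ whenever $(z_N,z'_N)\to(z,z')$;
- $\frac1NP_N([N],[N])\to\langle\mu,\kappa\mu\rangle$.

Indeed, Fatou's lemma gives the lower bound in (1.1) for each of the four pairs formed from $S_N,T_N$ and their complements. Since the total converges, equality follows. This covers rank-one models whose weights have a finite mean, including those with infinite variance.

Now let $\mu$ be Lebesgue measure on $[0,1]$, and let $A_N=(a_{ij})$ be symmetric non-negative matrices. They converge to $\kappa$ in the *cut metric* if there are partitions of $[0,1]$ into sets $J_1,\dots,J_N$ of measure $1/N$ such that the function $\hat a_N$, equal to $a_{ij}$ on $J_i\times J_j$, satisfies
$$\sup_{B,B'}\Big|\int_{B\times B'}(\hat a_N-\kappa)\Big|\longrightarrow0 .$$

**Corollary 2.1** (Cut-metric convergence). *Let $A_N$ converge in the cut metric to an irreducible kernel $\kappa$, and let $p_{ij}=1\wedge a_{ij}/N$ for $i\ne j$. Then the vertices can be given types so that (C) holds. In particular, the size of the largest component, divided by $N$, satisfies an LDP with rate function*
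$$s\longmapsto\inf\{I(\lambda,\alpha):\ \max_n|y_n|=s\},$$
*where $\max\emptyset=0$. The same holds for the number of components and for the number of vertices in components larger than a fixed $R$, with the constraints $|\lambda|=s$ and $1-\int_{|k|\le R}|k|\,d\lambda=s$, respectively.*

If $\kappa\equiv t$, one may take $\mathcal S$ to be a single point, and all these rate functions are those of $G(N,t/N)$. By the expander mixing lemma, this applies to bond percolation with parameter $t/d$ on any sequence of $d$-regular graphs whose non-trivial eigenvalues are $o(d)$.

### 2.2 Necessity of the convergence condition

A *marking* is a choice, along a subsequence, of sets $S_N$ with some profile $u$. The marked model has types $(x_i,1_{S_N}(i))\in\mathcal S\times\{0,1\}$ and limit measure $(\mu-u)\otimes\delta_0+u\otimes\delta_1$. Its kernel is $\kappa$, ignoring the marks. Every marked model inherits (C). The converse is also true, in the following sense.

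**Theorem 2.2** (Characterisation). *Let $\mu_N\to\mu$, let $\kappa$ be a kernel, and let $P_N$ be arbitrary. Then (C) holds if and only if the conclusion of Theorem 1.1(iii) holds for every marked model.*

So no condition weaker than (C) that is stable under marking can imply the LDP.

### 2.3 The reducible case

**Theorem 2.3** (Sharpness of the two bounds). *Suppose that $\kappa$ has at least two classes. Then $I\neq\widetilde I$. Among the sequences satisfying (C), there is one for which $Z_N$ satisfies an LDP with rate function $I$, one with rate function $\widetilde I$, and one for which no LDP with speed $N$ holds.*

### 2.4 Random types

Let $x_1,x_2,\dots$ be independent with law $\mu$, and let $p_{ij}=1\wedge\kappa(x_i,x_j)/N$. Write $I_\xi$ for the function $I$ with $\mu$ replaced by $\xi$.

**Theorem 2.4** (Quenched and annealed LDPs).

*(i) For every kernel and almost every sequence of types, (C) holds and $Z_N$ satisfies an LDP with rate function $\widetilde I$.*

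*(ii) Suppose that $\kappa$ has at most one class and that $\int e^{t\kappa}\,d\mu^{\otimes2}<\infty$ for all $t$. Then, under the joint law of types and edges, $(\mu_N,Z_N)$ satisfies an LDP with rate function $D(\xi|\mu)+I_\xi(\lambda,\alpha)$, read as $\infty$ if $D(\xi|\mu)=\infty$.*

Part (ii) was proposed in [2, Remark 1.2] and left open there for infinite $\mathcal S$. Some tail assumption is needed, since with power-law weights a few exceptional vertices enlarge the giant component at polynomial cost [14].

## 3 Proof of Theorem 1.1

### 3.1 Preparations

We may assume that $\mathcal S$ is compact. Indeed, $\mathcal S$ embeds as a Borel subset of a compact metric space. Profiles are dominated by $\mu$, so (C) is unaffected. The original state space is a subspace of the new one, and it contains every $Z_N$ and the set $\{I<\infty\}$. Hence the bounds restrict to it [10, Lemma 4.1.5]. We write $d$ for a compatible metric on any of our spaces of measures.

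It suffices to prove, for each $z=(\lambda,\alpha)$, that
$$\limsup_{N}\tfrac1N\log\mathbb P\big(d(Z_N,z)\le\delta_N\big)\le-I(z)\quad\text{for every sequence }\delta_N\to0, \tag{3.1}$$
$$\liminf_{N}\tfrac1N\log\mathbb P(Z_N\in O)\ge-\widetilde I(z)\quad\text{for every open }O\ni z. \tag{3.2}$$
By a diagonal argument, (3.1) bounds the exponential rate of small fixed balls around $z$, and compactness then gives (i). Whenever such local bounds match, their common value is the local decay rate, which is automatically lower semicontinuous.

If $I(z)<\infty$, then no $y_n$ charges $\mathcal S_0$, because $\kappa y_n=0$ a.e. there. This gives (ii). Splitting each $y_n$ into its restrictions to the classes then leaves $I(z)$ unchanged, so $\inf_\alpha I=\inf_\alpha\widetilde I$. Together with the compactness of $\mathcal A$, this gives (iii).

Fix nested finite partitions $\mathcal P_m$ of $\mathcal S$ into $\mu$-continuity sets, called cells, with diameters tending to zero. Unless stated otherwise, $\kappa_m$ is $1/m$ plus the average of $\kappa$ over products of cells, with average zero on null products. Then $\kappa_m\to\kappa$ in $L^1(\mu^{\otimes2})$. Put
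$$Q_N^m=\big(\kappa_m(x_i,x_j)/N\big)_{i,j},\qquad \|B\|_\square=\frac1N\max_{S,T\subset[N]}|B(S,T)|.$$

For a real matrix $B$ and $s,t\in[-1,1]^N$ we have $|s^{\top}Bt|\le4N\|B\|_\square$. Consequently, if the sets $S_a$ are disjoint and the sets $T_a$ are disjoint, then
$$\Big|\sum_aB(S_a,T_a)\Big|\le4N\|B\|_\square. \tag{3.3}$$
To see this, take independent random signs $\sigma_a$, put $s=\sum_a\sigma_a1_{S_a}$ and $t=\sum_a\sigma_a1_{T_a}$, and average.

**Lemma 3.1** (Cut-norm convergence). *Let $P_N$ be symmetric non-negative matrices. Then $P_N\to\kappa$ if and only if*
$$\lim_m\limsup_N\|P_N-Q^m_N\|_\square=0.$$
*Here $\kappa_m$ may be any bounded, a.e. continuous kernels converging to $\kappa$ in $L^1$. If $P_N\to\kappa$, the following hold.*

*(i) $\sum_i\max_jp_{ij}=o(N)$.*

*(ii) Let $\omega(\varepsilon)=\limsup_N\frac1N\max\sum_CP_N(C,C)$, the maximum being over families of disjoint sets $C$ of size at most $\varepsilon N$. Then $\omega(\varepsilon)\to0$ as $\varepsilon\to0$.*

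*(iii) If $W_N$ has profile $y$ and $\psi$ is Lipschitz, then $\frac1N\sum_{i\in W_N}\psi\big(P_N(i,W_N)\big)\to\langle y,\psi(\kappa y)\rangle$.*

*Proof.* Weak convergence gives $Q_N^m\to\kappa_m$, and $|\langle u,(\kappa-\kappa_m)v\rangle|\le\|\kappa-\kappa_m\|_1$ for $u,v\le\mu$. This proves sufficiency. For necessity, choose sets attaining the cut norm and pass to a subsequence along which they have profiles. This gives
$$\limsup_N\|P_N-Q_N^m\|_\square\le\|\kappa-\kappa_m\|_1. \tag{3.4}$$

Now apply (3.3) to $B=P_N-Q_N^m$. For (i), take $T_j=\{j\}$, and let $S_j$ consist of the rows whose first maximal entry is in column $j$. The sum in (i) is then at most $4N\|B\|_\square+\sup\kappa_m$. Taking $S_a=T_a$ bounds the sum in (ii) by $4N\|B\|_\square+\varepsilon N\sup\kappa_m$.

For step kernels, (iii) holds with $Q_N^m$ and $\kappa_m$ because the cell counts converge. The general case follows from $\sum_i|B(i,W_N)|\le2N\|B\|_\square$ and $\|\kappa_my-\kappa y\|_{L^1(\mu)}\le\|\kappa_m-\kappa\|_1$. ∎

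By (i), there are $\theta_N\to0$ such that only $o(N)$ rows of $P_N^{U_N}$ have an entry above $\theta_N$. Add these rows to $U_N$. By (ii), the entries newly set to zero have sum $o(N)$. We may therefore assume that the entries of $P_N^{U_N}$ tend to zero uniformly.

Until the end of Sect. 4, $\mathcal G$ denotes $\mathcal G_N$ with the edges inside $U=U_N$ removed, and $P=(p_{ij})$ denotes its matrix. Thus
$$P\to\kappa,\qquad p_{\max}=\max_{i,j}p_{ij}\to0 . \tag{3.5}$$

**Lemma 3.2** (Partitions). *Let $u_0+\dots+u_r=\mu$, and let $V_N\subset[N]$ have $N-o(N)$ elements. Let $\mathfrak P_N(\delta)$ be the set of ordered partitions $(W^0,\dots,W^r)$ of $V_N$ with $d(\eta(W^n)/N,u_n)\le\delta$ for all $n$.*

*(i) For every $\delta_N\to0$, $\limsup\frac1N\log|\mathfrak P_N(\delta_N)|\le-\sum_nD(u_n|\mu)$. For some $\delta_N\to0$ the limit exists and equality holds.*

*(ii) For a partition in $\mathfrak P_N(\delta_N)$, the probability that no edge of $\mathcal G$ leaves any block is $\exp\big(-\frac N2\sum_n\langle u_n,\kappa(\mu-u_n)\rangle+o(N)\big)$.*

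*Proof.* Prescribe the number of vertices of each block in each cell of $\mathcal P_m$. There are polynomially many choices. If the rescaled numbers converge to $u_n(s)$, $s\in\mathcal P_m$, then the multinomial coefficients have exponential rate $-\sum_{n,s}u_n(s)\log\frac{u_n(s)}{\mu(s)}$. As $m\to\infty$, this decreases to $-\sum_nD(u_n|\mu)$. Conversely, these numbers determine the profiles up to an error that vanishes as $m\to\infty$. This proves (i). Part (ii) follows from (1.1), since $1-p_{ij}=e^{-(1+o(1))p_{ij}}$ uniformly. ∎

### 3.2 Exponential rates of the three parts

The next three lemmas concern the subgraph $\mathcal G[W_N]$ induced by sets with a given profile. They are proved in Sect. 4. Let $h(\beta)=-\beta\log\beta-(1-\beta)\log(1-\beta)$.

**Lemma 3.3** (Microscopic part). *Let $W_N$ have profile $c$, and let $\lambda$ be concentrated on $\{|k|\le R\}$ with $c_\lambda=c$. Put*
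$$J(\lambda)=D(\lambda|\tau\Pi_c)+|c|-|\lambda|.$$
*Let $\Omega_N(\delta)$ be the event that all components $C$ of $\mathcal G[W_N]$ have at most $R$ vertices and $d(\frac1N\sum_C\delta_{\eta(C)},\lambda)\le\delta$. Then, for all $\delta_N\to0$ and $\delta>0$,*
$$\limsup_N\tfrac1N\log\mathbb P(\Omega_N(\delta_N))\le-J(\lambda)-\tfrac12\langle c,\kappa c\rangle\le\liminf_N\tfrac1N\log\mathbb P(\Omega_N(\delta)).$$

Since $\frac{d\Pi_c}{d\Pi_\mu}(k)=\exp\langle k,\log\frac{dc}{d\mu}\rangle$, we have
$$D(c|\mu)+J(\lambda)+\tfrac12\langle c,\kappa\mu\rangle=I_{\rm Mi}(\lambda). \tag{3.6}$$

**Lemma 3.4** (Mesoscopic part). *Let $W_N$ have profile $\nu$, and let $\beta,\varepsilon,\theta\in(0,\frac12)$. The probability that $\mathcal G[W_N]$ has at most $\beta N$ components, all of size at most $\varepsilon N$, has upper exponential rate at most*
$$\langle\nu,\log(\kappa\nu+\theta)\rangle-\tfrac12\langle\nu,\kappa\nu\rangle+h(\beta)+\beta\log\tfrac1\theta+\omega(\varepsilon).$$

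Put $\Gamma(y)=\langle y,\log(1-e^{-\kappa y})\rangle\in[-\infty,0]$, so that $f(y)=D(y|\mu)-\Gamma(y)+\frac12\langle y,\kappa(\mu-y)\rangle$.

**Lemma 3.5** (Macroscopic part). *Let $W_N$ have profile $y$, and let $K_N$ be the number of components of $\mathcal G[W_N]$.*

*(i) If $\beta_N\to0$, then $\limsup\frac1N\log\mathbb P(K_N\le\beta_NN)\le\Gamma(y)$.*

*(ii) If $\beta>0$, then $\liminf\frac1N\log\mathbb P(K_N\le\beta N)\ge\Gamma(y)$.*

*(iii) Suppose that $y$ is equivalent to the restriction of $\mu$ to a class, and let $\delta>0$. Then the lower bound in (ii) also holds for the event that one component contains all but at most $\delta N$ vertices of $W_N$.*

### 3.3 The upper bound

We prove (3.1). Fix $R\ge5$, $\theta\in(0,\frac12)$, and $\varepsilon\in(0,\frac12)$ different from all $|y_n|$. Let $y_1,\dots,y_r$ be the atoms of $\alpha$ with mass above $\varepsilon$. Let $\lambda_R$ be the restriction of $\lambda$ to $\{|k|\le R\}$, and put
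$$c=c_{\lambda_R},\qquad\nu'=\mu-c-\sum_{n\le r}y_n.$$

On the event in (3.1), partition $[N]$ as follows:

- $W^0$ is the union of the components of $\mathcal G_N$ that avoid $U$ and have at most $R$ vertices;
- $W^1,\dots,W^r$ are the components with more than $\varepsilon N$ vertices;
- $W^*$ is the rest.

After reordering, these sets have profiles $c,y_1,\dots,y_r,\nu'$, uniformly on the event. If $c_\lambda+c_\alpha\not\le\mu$, then $\nu'$ fails to be non-negative for suitable $R$ and $\varepsilon$, so the event is eventually empty. Assume from now on that $c_\lambda+c_\alpha\le\mu$.

A component of $\mathcal G$ either meets $U$ or is a component of $\mathcal G_N$. Hence, for large $N$, the following events occur:

- no edge of $\mathcal G$ joins two blocks;
- $\mathcal G[W^0]$ satisfies $\Omega_N(\delta_N')$ for $\lambda_R$, with some deterministic $\delta'_N\to0$;
- each $\mathcal G[W^n]$, $1\le n\le r$, has at most $|U|+1$ components;
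- $\mathcal G[W^*]$ has at most $2N/R$ components, all of size at most $\varepsilon N$.

For a fixed partition these events are independent. Bound the sum over partitions by their number times the largest term, and apply Lemmas 3.2–3.5 to the maximising partitions. By (3.6), the left side of (3.1) is at most
$$-I_{\rm Mi}(\lambda_R)-\sum_{n\le r}f(y_n)-D(\nu'|\mu)+\langle\nu',\log(\kappa\nu'+\theta)\rangle-\tfrac12\langle\nu',\kappa\mu\rangle+h(\tfrac2R)+\tfrac2R\log\tfrac1\theta+\omega(\varepsilon).$$

Let $R\to\infty$ and $\varepsilon\to0$. The first two terms converge to $-I_{\rm Mi}(\lambda)-I_{\rm Ma}(\alpha)$, by the integrability noted in Sect. 1.2. Also $\nu'\downarrow\nu$, so the next three converge by dominated convergence. Finally, let $\theta\downarrow0$ and use monotone convergence. This proves (3.1).

### 3.4 The lower bound

We prove (3.2), assuming $\widetilde I(z)<\infty$. For $t\in(0,1]$ and $s\geq0$ we have $1-e^{-ts}\ge t(1-e^{-s})$ and $1-e^{-s}\ge se^{-s}$. Therefore
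$$\Gamma(y+y')\ge\Gamma(y)+\Gamma(y'),\qquad\Gamma(ty)\ge t\Gamma(y)+t|y|\log t,\qquad\Gamma(y)\ge\langle y,\log\kappa y-\kappa y\rangle. \tag{3.7}$$
Let $\mathrm{sing}(u)$ denote the image of a measure $u$ under $x\mapsto\delta_x$.

*Step 1: A reservoir in each class.* Put $\bar\kappa=\kappa\wedge1$, $g=\bar\kappa\mu\le1$, and $\sigma_j=g\mu|_{\mathcal S_j}$. By irreducibility, $g>0$ a.e. on $\mathcal S_j$. For a.e. $x\in\mathcal S_j$, Jensen's inequality for the probability measure $\bar\kappa(x,\cdot)\mu/g(x)$ gives
$$g(x)\log\kappa\sigma_j(x)\ge g(x)\log g(x)+\int_{\mathcal S_j}\bar\kappa(x,x')\log g(x')\,\mu(dx').$$
Integrating over $x$ yields $\langle\sigma_j,\log\kappa\sigma_j\rangle\ge2\int_{\mathcal S_j}g\log g\,d\mu>-\infty$. By (3.7), $\Gamma(\sigma_j)>-\infty$.

*Step 2: Approximation of $z$.* Fix $R,r,M\in\mathbb N$ and $\gamma\in(0,1)$. If $\alpha$ has finitely many atoms, let $r$ be their number. Let $\mathcal S_{j(n)}$ be the class carrying $y_n$, and put
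$$y_n'=(1-\gamma)y_n+\tfrac\gamma r\sigma_{j(n)}\quad(n\le r),\qquad\nu'=(1-\gamma)\nu,\qquad\lambda'=(1-\gamma)\lambda_R+\mathrm{sing}(u).$$
Here $u$ is determined by $c_{\lambda'}+\sum_{n\le r}y_n'+\nu'=\mu$. It is non-negative because $g\le1$. Define
$$I'=I_{\rm Mi}(\lambda')+\sum_{n\le r}f(y_n')+Mf(\nu'/M).$$

Let $M\to\infty$, then $\gamma\to0$, then $R,r\to\infty$. We claim that $\limsup I'\le I(z)$. We treat the three terms in turn.

- Since $M(1-e^{-s/M})\uparrow s$, the last term tends to $I_{\rm Me}(\nu')=(1-\gamma)I_{\rm Me}(\nu)$. Integrability for $M=1$ follows from (3.7).
- By (3.7) and Step 1, $\liminf_{\gamma\to0}\Gamma(y_n')\ge\Gamma(y_n)$. The other terms of $f(y'_n)$ converge by dominated convergence.
- On $\{|k|\ge2\}$ we have only restricted and rescaled $\lambda$. On singletons, the density of $\lambda'$ with respect to $\Pi_\mu$ lies in $[0,1]$ and converges in $L^1$, since $|u|\to0$. Thus $I_{\rm Mi}(\lambda')\to I_{\rm Mi}(\lambda)$.

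This proves the claim.

*Step 3: Realisation.* Use Lemma 3.2 to partition $[N]\setminus U$ into a block $W^0$ with profile $c_{\lambda'}$, $r$ blocks with profiles $y_n'$, and $M$ blocks with profile $\nu'/M$. For $\delta>0$, require that:

- no edge leaves any block;
- $\Omega_N(\delta)$ occurs on $W^0$ for $\lambda'$;
- each of the $r$ blocks has a component missing at most $\delta N$ of its vertices;
- each of the $M$ blocks has at most $\delta N$ components.

Outside $W^0$ there are then at most $(r+M)(\delta N+1)+|U|$ components. All components except the $r$ designated ones have at most $(\delta\vee M^{-1}+o(1))N$ vertices. Choose $R,r$ large, then $\gamma$ small, then $M$ large, and then $\delta$ small. The requirements then imply $Z_N\in O$ for large $N$, whatever the edges inside $U$ are.

Each $y_n'$ is equivalent to $\mu|_{\mathcal S_{j(n)}}$. Apply Lemmas 3.2, 3.3 and 3.5 to the least likely partition, and use (3.6). The sum of the probabilities over all partitions is at least $e^{-NI'-o(N)}$.

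One graph may satisfy the requirements for several partitions. Such a partition is determined by the components outside $W^0\cup U$ and the blocks to which they belong. Their number is therefore at most
$$\sum_{j\le(r+M)(\delta N+1)}\binom Nj(r+M)^j,$$
whose exponential rate vanishes as $\delta\to0$. The left side of (3.2) is thus at least $-I'$, and Step 2 completes the proof. ∎

## 4 Proofs of the results from Sect. 3.2

We write $W=W_N$, and $p(F)=\prod_{e\in F}p_e$ for a forest $F$.

### 4.1 Weighted forests and the microscopic part

Let $\mathfrak F$ be the set of forests with vertex set $W$ whose trees have at most $R$ vertices. For $F\in\mathfrak F$ put $\lambda^F=\frac1N\sum_C\delta_{\eta(C)}$, where $C$ ranges over its trees.

Fix $l\in\mathbb N$. The *count vector* of a configuration lists its numbers of points in the cells of $\mathcal P_l$. Let $\mathcal K$ be the finite set of count vectors $\mathbf n$ with $1\le|\mathbf n|\le R$. For a measure $\lambda'$ on $\{|k|\le R\}$, let $X(\lambda')\in\mathbb R^{\mathcal K}$ be its image under the count map. For $\Phi:\mathbb R^{\mathcal K}\to\mathbb R$ define
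$$\mathcal Z^\Phi(P)=\sum_{F\in\mathfrak F}e^{N\Phi(X(\lambda^F))}\,p(F).$$

**Lemma 4.1** (Cut-norm continuity). *If $\Phi$ is $L$-Lipschitz for the $\ell^1$-norm, then for all symmetric non-negative matrices $P,Q$,*
$$\tfrac1N\big|\log\mathcal Z^\Phi(P)-\log\mathcal Z^\Phi(Q)\big|\le3|\mathcal K|^2e^{3L}\,\|P-Q\|_\square .$$

*Proof.* Put $B=P-Q$ and $P_t=Q+tB$. The edgeless forest shows that $\mathcal Z^\Phi(P_t)>0$. Differentiating in $t$ removes one edge $\{i,j\}$ from a forest. What remains is a forest $F\in\mathfrak F$ in which $i$ and $j$ lie in different trees of total size at most $R$. Hence
$$\frac d{dt}\mathcal Z^\Phi(P_t)=\sum_{F\in\mathfrak F}e^{N\Phi(X(\lambda^F))}p_t(F)\,\Delta(F),\qquad\Delta(F)=\frac12\sum_{C\ne C'}b_F(\mathbf n_C,\mathbf n_{C'})\,B(C,C').$$
Here $C,C'$ are trees of $F$, with count vectors $\mathbf n_C,\mathbf n_{C'}$. With $X=X(\lambda^F)$, the coefficient is
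$$b_F(\mathbf n,\mathbf n')=1_{\{|\mathbf n|+|\mathbf n'|\le R\}}\exp\Big(N\Phi\big(X+\tfrac1N(\delta_{\mathbf n+\mathbf n'}-\delta_{\mathbf n}-\delta_{\mathbf n'})\big)-N\Phi(X)\Big)\in[0,e^{3L}].$$

Let $V_{\mathbf n}$ be the union of the trees with count vector $\mathbf n$. Then
$$2\Delta(F)=\sum_{\mathbf n,\mathbf n'}b_F(\mathbf n,\mathbf n')B(V_{\mathbf n},V_{\mathbf n'})-\sum_{\mathbf n}b_F(\mathbf n,\mathbf n)\sum_{C\subset V_{\mathbf n}}B(C,C).$$
By (3.3), $2|\Delta(F)|\le e^{3L}(|\mathcal K|^2+4|\mathcal K|)N\|B\|_\square$ for every $F$. This bounds the logarithmic derivative, and we integrate over $t\in[0,1]$. ∎

*Proof of Lemma 3.3.*

*Step 1: Reduction to forests.* Let $\mathcal Z_N(\delta)$ be the sum of $p(F)$ over $F\in\mathfrak F$ with $d(\lambda^F,\lambda)\le\delta$. Requiring $\mathcal G[W]$ to equal such a forest gives
$$\mathbb P(\Omega_N(\delta))\ge\mathcal Z_N(\delta)\prod_{e\subset W}(1-p_e).$$
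Conversely, on $\Omega_N(\delta)$ some such forest is present, and there are no edges between its trees. The pairs inside trees have total probability at most $RNp_{\max}=o(N)$. So, uniformly in $\delta$,
$$\mathbb P(\Omega_N(\delta))=\mathcal Z_N(\delta)\,e^{-\frac N2\langle c,\kappa c\rangle+o(N)}.$$
It remains to show that $\mathcal Z_N$ has rate $-J(\lambda)$.

*Step 2: Step kernels.* Define $\tau_m$ and $J_m$ as $\tau$ and $J$, with $\kappa_m$ in place of $\kappa$. For $m\ge l$ and Lipschitz $\Phi$, we claim that
$$\lim_N\tfrac1N\log\mathcal Z^\Phi(Q_N^m)=\sup_{\lambda'}\big[\Phi(X(\lambda'))-J_m(\lambda')\big], \tag{4.1}$$
the supremum being over $\lambda'$ on $\{|k|\le R\}$ with $c_{\lambda'}=c$.

For this step, use count vectors with respect to $\mathcal P_m$. Suppose that $W$ has $N_s$ vertices in the cell $s$. The forests with $\ell_{\mathbf n}$ trees of count vector $\mathbf n$ have total weight
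$$\prod_sN_s!\ \prod_{\mathbf n}\frac1{\ell_{\mathbf n}!}\Big(\frac{N^{1-|\mathbf n|}\tau_m(\mathbf n)}{\prod_sn_s!}\Big)^{\ell_{\mathbf n}} .$$
If $\ell_{\mathbf n}/N\to\lambda_{\mathbf n}$, Stirling's formula gives the rate
$$-\sum_{\mathbf n}\lambda_{\mathbf n}\log\frac{\lambda_{\mathbf n}}{\tau_m(\mathbf n)\prod_sc(s)^{n_s}/n_s!}-|c|+\sum_{\mathbf n}\lambda_{\mathbf n}.$$
There are polynomially many choices of $\ell$. Every $(\lambda_{\mathbf n})$ with $\sum_{\mathbf n}\lambda_{\mathbf n}n_s=c(s)$ for all $s$ is such a limit: round down and fill up with singletons. By Jensen's inequality, the displayed rate is the maximum of $-J_m(\lambda')$ over $\lambda'$ with these counts. The maximum is attained when $d\lambda'/d\Pi_c$ depends only on the count vector, and then $c_{\lambda'}=c$. This proves (4.1).

By Lemma 4.1 and (3.4), the limit points of $\frac1N\log\mathcal Z^\Phi(P)$ differ from (4.1) by at most a constant times $\|\kappa-\kappa_m\|_1$. The constant does not depend on $m$.

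*Step 3: Upper bound.* On $\{|k|\le R\}$, define $\Lambda=e^{-\langle k,\kappa c\rangle}\tau\Pi_c$ and $\Lambda_m=e^{-\langle k,\kappa_mc\rangle}\tau_m\Pi_c$. We first show that $\Lambda_m\to\Lambda$ in total variation.

Put $\hat\kappa_m(x,x')=\kappa_m(x,x')e^{-(\kappa_mc(x)+\kappa_mc(x'))/R}$, and define $\hat\kappa$ likewise. Then $\hat\kappa_m\to\hat\kappa$ in $L^1(c^{\otimes2})$, and both $\hat\kappa_mc$ and $\hat\kappa c$ are bounded by $R$. The contribution of a tree on $[n]$ to the density of $\Lambda_m$ is the product of $\hat\kappa_m$ over its edges, times a $[0,1]$-valued factor that converges in measure. Replacing one edge factor at a time and integrating out leaves shows that the product converges in $L^1(c^{\otimes n})$. The convergence of $\Lambda_m$ follows.

For $c_{\lambda'}=c$ we have
$$J_m(\lambda')=D(\lambda'|\Lambda_m)-|\lambda'|+|c|-\langle c,\kappa_mc\rangle,$$
and likewise for $J$. We use the duality formula
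$$D(\lambda'|\Lambda_m)-|\lambda'|=\sup_\phi\big[\langle\lambda',\phi\rangle-\langle\Lambda_m,e^\phi\rangle\big]. \tag{4.2}$$
The supremum may be taken over bounded measurable $\phi$ or over continuous $\phi$. By uniform approximation, it may also be taken over functions of the count vectors for $\mathcal P_l$, $l\in\mathbb N$.

Fix a function $\phi$ of the last kind, and let $\Phi(X(\lambda'))=\langle\lambda',\phi\rangle$. Since $\phi$ is $\lambda$-a.e. continuous,
$$\mathcal Z_N(\delta_N)\le e^{-N\langle\lambda,\phi\rangle+o(N)}\mathcal Z^\Phi(P).$$
By (4.2), the supremum in (4.1) is at most $\langle\Lambda_m,e^\phi\rangle-|c|+\langle c,\kappa_mc\rangle$. Letting $m\to\infty$ gives
$$\limsup_N\tfrac1N\log\mathcal Z_N(\delta_N)\le-\langle\lambda,\phi\rangle+\langle\Lambda,e^\phi\rangle-|c|+\langle c,\kappa c\rangle.$$
By (4.2) for $\Lambda$, the infimum over $\phi$ and $l$ is $-J(\lambda)$.

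*Step 4: Lower bound.* Assume $J(\lambda)<\infty$. Then $\varrho=d\lambda/(\tau\,d\Pi_c)$ exists and $\log\varrho\in L^1(\lambda)$. Define $\lambda_m=(1\wedge\tau_m/\tau)\lambda$ on $\{|k|\ge2\}$, and choose its singleton part so that $c_{\lambda_m}=c$.

Since $\tau_m\to\tau$ in $\Pi_c$-measure, $\lambda_m\to\lambda$ in total variation. On $\{|k|\ge2\}$ we have $d\lambda_m/(\tau_m\,d\Pi_c)\le\varrho$. On singletons, the densities lie in $[0,1]$ and converge in $L^1$. Dominated convergence gives $\limsup_mJ_m(\lambda_m)\le J(\lambda)$.

Choose $l$ and $\gamma>0$ such that $\|X(\lambda^F)-X(\lambda)\|_1<\gamma$ implies $d(\lambda^F,\lambda)\le\delta$. Take $\Phi(X)=-L\|X-X(\lambda)\|_1$. Inserting $\lambda_m$ in (4.1) and letting $m\to\infty$ shows that $\liminf\frac1N\log\mathcal Z^\Phi(P)\ge-J(\lambda)$ for every $L$. On the other hand,
$$\mathcal Z^\Phi(P)\le\mathcal Z_N(\delta)+e^{-L\gamma N}\prod_e(1+p_e).$$
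The product is $e^{O(N)}$, so the last term is negligible for large $L$. ∎

### 4.2 The mesoscopic part

*Proof of Lemma 3.4.* On the event in question, a spanning forest with at most $\beta N$ trees, each of size at most $\varepsilon N$, is present, and there are no edges between its trees. For a fixed forest $F$, Lemma 3.1(ii) bounds the probability of this by
$$p(F)\exp\big(-\tfrac N2\langle\nu,\kappa\nu\rangle+N\omega(\varepsilon)+o(N)\big).$$
Root each tree. The forest is determined by the set $Y$ of roots and the parent of every other vertex. Hence
$$\sum_Fp(F)\le\sum_{|Y|\le\beta N}\ \prod_{i\in W\setminus Y}P(i,W)\le e^{h(\beta)N}\theta^{-\beta N}\prod_{i\in W}\big(P(i,W)+\theta\big).$$
Now apply Lemma 3.1(iii). ∎

### 4.3 The macroscopic part

Let $\vec{\mathcal G}$ be the directed graph on $W$ in which each arc $i\to j$ is present independently with probability $p_{ij}$. For $Y\subset W$,
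$$\mathbb P(\text{every component of }\mathcal G[W]\text{ meets }Y)=\mathbb P(Y\text{ can be reached from every vertex in }\vec{\mathcal G}). \tag{4.3}$$
For a single root this is the identity of [5, Sect. 3]. To prove it, explore from $Y$. Test each reached vertex $j$ once against the unreached vertices $i$, using the edge $\{i,j\}$ or the arc $i\to j$. No pair is tested twice, so the two explorations have the same law.

*Proof of Lemma 3.5.* Let $q_i$ be the probability that $i$ has an outgoing arc. By (3.5), $q_i=1-e^{-P(i,W)}+o(1)$ uniformly in $i$. For $\theta\in(0,1)$, Lemma 3.1(iii) gives
$$\frac1N\sum_{i\in W}\log(q_i\vee\theta)\longrightarrow\Gamma_\theta:=\big\langle y,\log\big((1-e^{-\kappa y})\vee\theta\big)\big\rangle,$$
and $\Gamma_\theta\downarrow\Gamma(y)$ as $\theta\downarrow0$.

(i) By (4.3),
$$\mathbb P(K_N\le\beta_NN)\le\sum_{|Y|\le\beta_NN}\prod_{i\in W\setminus Y}q_i\le e^{o(N)}\prod_{i\in W}(q_i\vee\theta).$$
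Let $N\to\infty$ and then $\theta\to0$.

(ii) We may assume $\Gamma(y)>-\infty$ and $\beta<\frac12$. Then $\kappa y>0$ holds $y$-a.e. By Lemma 3.1(iii), for small $\theta$ the set $W'=\{i\in W:q_i\ge\theta\}$ misses at most $\beta N/2$ vertices of $W$ for large $N$.

Condition on every $i\in W'$ having an outgoing arc. This event has probability at least $\prod_{i\in W}(q_i\vee\theta)$. Let $\pi(i)$ be the smallest out-neighbour of $i$. Under the conditioning these variables are independent, and each value has probability at most $p_{\max}/\theta$.

A given vertex therefore lies on a cycle of $\pi$ of length at most $\ell$ with probability at most $\ell p_{\max}/\theta\to0$. There are at most $N/\ell$ longer cycles. Taking $\ell>4/\beta$, we see that $\pi$ has at most $\beta N/2$ cycles with conditional probability tending to one. In that case, the set consisting of $W\setminus W'$ and one vertex from each cycle has at most $\beta N$ elements and can be reached from every vertex.

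Summing (4.3) over $|Y|\le\beta N$ now gives, for large $N$,
$$\tfrac12\prod_{i\in W}(q_i\vee\theta)\le e^{h(\beta)N}\,\mathbb P(K_N\le\beta N).$$
The lower rate is thus at least $\Gamma(y)-h(\beta)$. Since the event increases with $\beta$, we may let $\beta\downarrow0$ in this bound.

(iii) Let $\mathcal S_j$ be the class in question. We first show that $\langle u,\kappa(y-u)\rangle>0$ whenever $u\le y$ and $u\notin\{0,y\}$. Otherwise $\kappa=0$ a.e. on $B\times B'$, where $B=\{du/dy>0\}$ and $B'=\{du/dy<1\}$. These sets have positive measure and cover $\mathcal S_j$. If one of them is not of full measure in $\mathcal S_j$, this contradicts irreducibility. If both are, then $\kappa=0$ a.e. on $\mathcal S_j^2$, which was excluded.

Put $\delta'=\delta\wedge|y|/4$. By (1.1) and a subsequence argument, there is $b>0$ such that, for large $N$,
$$P(S,W\setminus S)\ge bN\qquad\text{whenever }S\subset W\text{ and }|S|,|W\setminus S|\ge\delta'N .$$

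Fix $t\in(0,1)$. We can couple $\mathcal G[W]$ so that it contains independent graphs $\mathcal G^1$ and $\mathcal G^2$ with matrices $(1-t)P$ and $tP$. Take $\beta<tb$. By (ii) for the kernel $(1-t)\kappa$, the graph $\mathcal G^1$ has at most $\beta N$ components with probability at least $\exp\big(N(\Gamma(y)+\log(1-t))-o(N)\big)$.

Suppose this occurs and every component of $\mathcal G[W]$ misses more than $\delta N$ vertices. Then some union $S$ of components of $\mathcal G[W]$ satisfies $|S|,|W\setminus S|\ge\delta'N$. Indeed, take the largest component if it has at least $\delta'N$ vertices, and otherwise collect components greedily. This $S$ is a union of components of $\mathcal G^1$, and no edge of $\mathcal G^2$ leaves it. Given $\mathcal G^1$, such a set exists with probability at most $2^{\beta N}e^{-tbN}\to0$. Letting $t\to0$ completes the proof. ∎

## 5 Proofs of the results from Sect. 2

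We again take $\mathcal S$ compact. By (3.4) and a diagonal argument, we can choose $m_N\to\infty$ so slowly that the off-diagonal part $P_N^0$ of $Q_N^{m_N}$ converges to $\kappa$ and has entries tending to zero uniformly. By Lemma 3.1, (C) is equivalent to
$$\min_U\big(|U|/N+\|P_N^U-P_N^0\|_\square\big)\longrightarrow0. \tag{5.1}$$

### 5.1 The cut metric

*Proof of Corollary 2.1.* Let $\bar\kappa_N$ be the average of $\kappa$ over the sets $J_i\times J_j$. Averaging contracts the cut norm, so $\bar\kappa_N-\hat a_N$ and $\bar\kappa_N-\kappa$ both tend to zero in cut norm. The $\bar\kappa_N$ are uniformly integrable, and hence converge to $\kappa$ weakly in $L^1$.

Let $\chi(t)=\sqrt{1+t^2}$. Jensen's inequality gives $\int\chi(\bar\kappa_N)\le\int\chi(\kappa)$. So the non-negative function
$$\chi(\bar\kappa_N)-\chi(\kappa)-\chi'(\kappa)(\bar\kappa_N-\kappa)$$
has integral tending to zero. By strict convexity, $\bar\kappa_N\to\kappa$ in measure, and therefore in $L^1$.

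Choose $x_i$ uniformly in $J_i$, independently. Then $\mu_N\to\mu$ in probability. Comparing both matrices with $\bar\kappa_N$ gives
$$\limsup_N\mathbb E\|A_N/N-Q_N^m\|_\square\le\|\kappa-\kappa_m\|_1.$$
We may assume that the right side is at most $4^{-m}$. If $m'_N\to\infty$ slowly, then $\sum_{m\le m'_N}2^m\|A_N/N-Q_N^m\|_\square$ has expectation at most $2$ for large $N$. Fix realisations for which this sum is at most $4$ and $\mu_N\to\mu$. Then $A_N/N\to\kappa$ by Lemma 3.1.

By Lemma 3.1(i), $A_N/N$ has trace $o(N)$, and the set $U_N$ of its rows with an entry above one has size $o(N)$. By Lemma 3.1(ii), (C) holds with this $U_N$. The three statistics are continuous functions of $Z_N$, so the contraction principle applies. ∎

### 5.2 Necessity

*Proof of Theorem 2.2.* Only the "if" direction remains. Put $w_{ij}=-\log(1-p_{ij})\in[0,\infty]$, and define
$$e(S)=\sum_{\{i,j\}\cap S\ne\emptyset}w_{ij},\qquad e_\delta(S)=\min\{e(S'):S'\subset S,\ |S\setminus S'|\le\delta N\}.$$

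*Step 1: The cost of isolation.* Let $S_N$ have profile $u$, and let $\delta<\frac12$. The probability that at most $\delta N$ vertices of $S_N$ are non-isolated lies between $\exp(-e_\delta(S_N))$ and $\exp(h(\delta)N-e_\delta(S_N))$.

The number of isolated marked vertices, divided by $N$, is a continuous function of the marked $\mathrm{Mi}_N$. By hypothesis and Theorem 1.1(iii), it satisfies the same LDP for $P_N$ as for $P_N^0$. For $P_N^0$, the limit of $e_\delta(S_N)/N$ as $N\to\infty$ and then $\delta\to0$ can be read off from (1.1). Hence, for $P_N$ too,
$$\lim_{\delta\to0}\liminf_N\frac{e_\delta(S_N)}N=\lim_{\delta\to0}\limsup_N\frac{e_\delta(S_N)}N=E(u):=\langle u,\kappa\mu\rangle-\tfrac12\langle u,\kappa u\rangle. \tag{5.2}$$

*Step 2: The exceptional set.* By (5.1), it suffices to find within every subsequence a further one along which (C) holds. Taking $S_N=[N]$ in (5.2) gives sets $U'_N$ of size $o(N)$ such that the row sums $d_i=\sum_jw_{ij}$ satisfy $\sum_{i\notin U'_N}d_i=O(N)$.

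Pass to a subsequence along which
$$\frac1N\sum_{i\notin U_N'}d_i1_{\{d_i>K\}}\longrightarrow a_K\qquad\text{for every }K\in\mathbb N.$$
Let $K_N\to\infty$ so slowly that the same expression with $K=K_N$ converges to $\lim_Ka_K$. Put $U=U_N'\cup\{i:d_i>K_N\}$ and $V=[N]\setminus U$. Then $|U|=o(N)$, and the $d_i$, $i\in V$, are uniformly integrable. Consequently, (5.2) yields
$$e(S_N)/N\longrightarrow E(u)\qquad\text{for all }S_N\subset V\text{ with profile }u.$$

*Step 3: Recovering the cuts.* For disjoint $S,T\subset V$ we have $w(S,T)=e(S)+e(T)-e(S\cup T)$. Moreover, $E(u)+E(v)-E(u+v)=\langle u,\kappa v\rangle$. Thus $B=w-P_N^0$ satisfies $B(S,T)=o(N)$ uniformly over disjoint $S,T\subset V$.

This extends to all $S,T\subset V$. Indeed, $B$ has zero diagonal, so $B(S,T)=4\,\mathbb E\,B(S\cap Y,T\setminus Y)$ for a uniformly random subset $Y$ of $V$. In addition,
$$w(V,U)=e(V)-\tfrac12w(V,V)=o(N).$$
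Hence $w^U\to\kappa$. As in Sect. 3.1, we can enlarge $U$ so that the entries of $w^U$ tend to zero uniformly. Then $p_{ij}=(1+o(1))w_{ij}$ outside $U\times U$, which gives (C). ∎

### 5.3 Random types and reducible kernels

*Proof of Theorem 2.4.* (i) Almost surely $\mu_N\to\mu$. By the strong law for U-statistics, also
$$\Sigma_m:=\frac1{N(N-1)}\sum_{i\ne j}|\kappa-\kappa_m|(x_i,x_j)\longrightarrow\|\kappa-\kappa_m\|_1$$
for every $m$. Since $\|P_N-Q_N^m\|_\square\le\Sigma_m+o(1)$, Lemma 3.1 gives (C).

Almost surely, no edge joins different sets $\mathcal S_j$, vertices with types in $\mathcal S_0$ are isolated, and the vertices with types in $\mathcal S_j$ have profile $\mu|_{\mathcal S_j}$. Also, the proportion of vertices in classes of index above $j$ tends to $\mu(\bigcup_{j'>j}\mathcal S_{j'})$. So every non-zero profile of a sequence of components is concentrated on one class. If $\alpha$ is not connectable, the event in (3.1) is therefore eventually empty. Thus (3.1) holds with $\widetilde I$, and it matches (3.2).

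(ii) By truncation and approximation in measure, choose bounded continuous kernels $\kappa_m$ with $\int e^{m^2|\kappa-\kappa_m|}d\mu^{\otimes2}\le2$. Let $n=\lfloor N/2\rfloor$. Hoeffding's representation of $\Sigma_m$ as an average of means of $n$ independent terms [12], together with Jensen's inequality, gives $\mathbb Ee^{nm^2\Sigma_m}\le2^n$. For $L\ge1$, the event
$$\mathcal E_L=\{\Sigma_m\le L/m\text{ for all }m\}$$
therefore fails with probability at most $2(2e^{-L})^n$.

Suppose $D(\xi|\mu)<\infty$. The entropy inequality gives
$$m^2\int|\kappa-\kappa_m|\,d\xi^{\otimes2}\le2D(\xi|\mu)+\log2 .$$
By Lemma 3.1, every sequence of type vectors in $\mathcal E_L$ with $\mu_N\to\xi$ satisfies (C) with limit measure $\xi$.

Apply (3.1) and (3.2) to the most and least favourable such sequences, combine with Sanov's theorem, and let $L\to\infty$. This gives the local upper bound at every $(\xi,\lambda,\alpha)$; if $D(\xi|\mu)=\infty$, Sanov's theorem alone suffices. It also gives the local lower bound whenever $\xi$ is equivalent to $\mu$, since $\kappa$ then has at most one class with respect to $\xi$.

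For a general point of finite rate, let $t\uparrow1$ and put
$$\xi_t=t\xi+(1-t)\mu,\qquad\lambda_t=t\lambda+(1-t)\,\mathrm{sing}(\mu),\qquad\alpha_t=\sum_n\delta_{ty_n}.$$
The new mesoscopic mass is $t\nu$, and $\xi_t$ is equivalent to $\mu$. For the singletons, use the joint convexity of $D$. For all other terms, use $\xi_t\ge t\xi$ and (3.7). This shows that the entropy part of $I_{\xi_t}(\lambda_t,\alpha_t)$ is at most $t$ times that of $I_\xi(\lambda,\alpha)$, plus $\log\frac1t$.

The energy (1.2) converges because $\kappa$ is $\xi_{1/2}^{\otimes2}$-integrable. Finally, $D(\xi_t|\mu)\le D(\xi|\mu)$. The lower bound follows. ∎

*Proof of Theorem 2.3.* Let $y=\sigma_1+\sigma_2$, with $\sigma_j$ as in Sect. 3.4. At the point $(\mathrm{sing}(\mu-y),\delta_y)$, the function $I$ is finite and $\widetilde I$ is infinite. Theorem 2.4(i) supplies a sequence with rate function $\widetilde I$.

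Keep its types, and add $\varepsilon/N$ to the off-diagonal entries of $P_N^0$. The limit kernel $\kappa+\varepsilon$ has one class. Its rate function is at most $I+\varepsilon/2$, because the entropy part does not increase and the energy increases by at most $\varepsilon/2$. A diagonal argument over a countable base of the topology gives $\varepsilon_N\to0$ for which the lower bound holds with $I$. This sequence satisfies (C), so (3.1) holds too, and it satisfies the LDP with rate function $I$.

Alternating between the two sequences preserves (C). By uniqueness of rate functions, the resulting sequence satisfies no LDP with speed $N$. ∎

## References

[1] L. Andreis, W. König, R. I. A. Patterson: A large-deviations principle for all the cluster sizes of a sparse Erdős–Rényi graph. Random Struct. Algorithms 59 (2021).

[2] L. Andreis, W. König, H. Langhammer, R. I. A. Patterson: A large-deviations principle for all the components in a sparse inhomogeneous random graph. Probab. Theory Relat. Fields 186 (2023). arXiv:2111.13200.

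[3] L. Andreis, M. Veshaj: Counting connected multitype graphs with prescribed edge counts. arXiv:2606.17912.

[4] M. Bayati, D. Gamarnik, P. Tetali: Combinatorial approach to the interpolation method and scaling limits in sparse random graphs. Ann. Probab. 41 (2013).

[5] M. Biskup, L. Chayes, S. A. Smith: Large-deviations/thermodynamic approach to percolation on the complete graph. Random Struct. Algorithms 31 (2007).

[6] B. Bollobás, C. Borgs, J. Chayes, O. Riordan: Percolation on dense graph sequences. Ann. Probab. 38 (2010).

[7] B. Bollobás, S. Janson, O. Riordan: The phase transition in inhomogeneous random graphs. Random Struct. Algorithms 31 (2007).

[8] B. Bollobás, S. Janson, O. Riordan: The cut metric, random graphs, and branching processes. J. Stat. Phys. 140 (2010). arXiv:0901.2091.

[9] C. Bordenave, P. Caputo: Large deviations of empirical neighborhood distribution in sparse random graphs. Probab. Theory Relat. Fields 163 (2015).

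[10] A. Dembo, O. Zeitouni: Large Deviations Techniques and Applications, 2nd edn. Springer (1998).

[11] F. Guerra, F. L. Toninelli: The thermodynamic limit in mean field spin glass models. Commun. Math. Phys. 230 (2002).

[12] W. Hoeffding: Probability inequalities for sums of bounded random variables. J. Am. Stat. Assoc. 58 (1963).

[13] B. Hu, W. Sun: Dynamical equations for Poisson Galton–Watson trees and component densities of sparse inhomogeneous random graphs. arXiv:2607.16833.

[14] J. Jorritsma, B. Zwart: Large deviations of the giant component in scale-free inhomogeneous random graphs. Preprint (2024).

[15] H. Ma, W. Sun: Infinite dimensional Gaussian limits for the giant component of inhomogeneous random graphs. arXiv:2611.11193.

[16] N. O'Connell: Some large deviation results for sparse random graphs. Probab. Theory Relat. Fields 110 (1998).

[17] A. A. Puhalskii: Stochastic processes in random graphs. Ann. Probab. 33 (2005).
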